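\documentclass{ws-procs9x6}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Testing Lorentz Invariance in the $\mu\tau$ Sector with Published IceCube Harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\abstracts{We derive new limits on the four purely spatial combinations of SME coefficients $(c_L)_{\mu\tau}$ that produce sidereal variations in the muon neutrino rate. The best direct limits on them, from the MINOS far detector, are near $10^{-23}$. We prove a comparison inequality that transfers IceCube's published null search for a different signal to these coefficients, under stated assumptions on the shape of the event spectrum. At 90\% C.L.\ we find $|c^{XY}|<6.8\times10^{-27}$, $|c^{XX}-c^{YY}|<1.4\times10^{-26}$, and $|c^{XZ}|,|c^{YZ}|<2.4\times10^{-26}$, lower than the MINOS limits by factors of 290--1700. Because a sidereal signal washes out for large coefficients, we also show that every larger value is either excluded by the same harmonics or removes at least 36\% of the events. The analysis is analytic and uses no simulation.}

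\section{Introduction}

Physics at the Planck scale may leave small violations of Lorentz and CPT symmetry at the energies we can reach. The effective field theory for these violations is the Standard Model Extension (SME)\cite{CK}. In the neutrino sector its coefficients $a_L$ and $c_L$ make oscillations depend on the direction of travel\cite{KM}, so that event rates on the rotating Earth vary with sidereal time.

Rebel and Mufson\cite{RM} developed a Fourier search for this variation in $\nu_\mu\to\nu_\tau$ at the MINOS near detector. MINOS applied it to near detector data\cite{ND} and then to far detector data\cite{FD}, which gave limits of $(0.5\text{--}2.5)\times10^{-23}$ on the components of $(c_L)_{\mu\tau}$. IceCube\cite{IC} adapted the method to atmospheric neutrinos and reached $3.7\times10^{-27}$, but only for $c^{TX}$ and $c^{TY}$. To our knowledge the MINOS limits remain the best direct ones on the spatial components. IceCube's isotropic limits\cite{ICiso} do not carry over directly to anisotropic coefficients\cite{HN}.

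Astrophysical flavor ratios have been used to quote Bayesian limits of order $10^{-31}$ on dimension-four coefficients\cite{TB}. Those data cannot exclude the $\mu\tau$ values treated here. For a coefficient above $3\times10^{-27}$ and energies above 10 TeV, the $\mu\tau$ term dominates the mass term except in narrow strips around its nodes. The eigenstates are then $\nu_e$ and $(\nu_\mu\pm\nu_\tau)/\sqrt2$, and the pion-decay composition $(\frac13,\frac23,0)$ arrives as $(\frac13,\frac13,\frac13)$. This is essentially the Lorentz-invariant prediction; see also Ref.~\refcite{flavor}.

As in the MINOS far detector analysis, we take two flavors, maximal mixing, and real coefficients. A neutrino of energy $E$ that travels a distance $L$ then oscillates with probability\cite{KM}
\begin{equation}
P_{\nu_\mu\to\nu_\tau}=\sin^2(\delta+\eta L),\qquad
\delta=\frac{\Delta m^2L}{4E},\qquad
\eta=-E\,(c_L)^{\alpha\beta}_{\mu\tau}\,\hat p_\alpha\hat p_\beta .
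\end{equation}
Let $(\theta,\phi)$ be the polar angles of $\hat p$ in the Sun-centered frame. At the South Pole, $\theta$ is the zenith angle and $\phi$ is the right ascension plus $\pi$. The six combinations that depend on $\phi$ form three pairs, which we consider one at a time. Each pair gives
\begin{equation}
\label{eq:eta}
\eta=c\,E\,g(\theta)\cos\psi,\qquad \psi=m(\phi-\phi_0),
\end{equation}
for some phase $\phi_0$, with
\[
\begin{array}{cccc}
\text{pair}& c^2 & g(\theta)& m\\ \hline
\mathrm{I}& (c^{TX})^2+(c^{TY})^2 & 2\sin\theta & 1\\
\mathrm{II}& (c^{XY})^2+\frac14(c^{XX}-c^{YY})^2 & \sin^2\theta & 2\\
\mathrm{III}& (c^{XZ})^2+(c^{YZ})^2 & 2\sin\theta\,|\cos\theta| & 1
\end{array}
\]
In this paper we bound pairs II and III with the numbers IceCube published in its search for pair I.

\section{Data Sample}

The IceCube sample\cite{IC} contains $N=7882$ muon neutrino events with $97^\circ\le\theta\le120^\circ$ and less than 1\% background. About 90\% of the events lie between 200 GeV and 13 TeV, and 99\% lie between 100 GeV and 55 TeV. Tau decays to muons restore 6--9\% of the events lost to oscillations. The events were placed in 32 bins of right ascension. The Fourier power was smaller than that in 92\% of scrambled samples at harmonic $n=2$, and smaller than that in 98\% at $n=4$.

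\subsection{The observable}

Let $r(E)$ be the fraction restored by tau decays, and put $x=2cELg$. Oscillations multiply the rate by
\[
1-(1-r)\sin^2(\delta+\eta L)=\tfrac12(1+r)+\tfrac12(1-r)\cos(2\delta+x\cos\psi).
\]
The part of $\cos(2\delta+x\cos\psi)$ that contains even harmonics of $\psi$ is
\[
\cos2\delta\,[J_0(x)-2J_2(x)\cos2\psi+\dots].
\]
Write $\langle\cdot\rangle$ for the normalized average over expected events with weight $(1-r)\cos2\delta$. Write $\epsilon$ for the total weight in units of the Lorentz-invariant rate. Since $\cos2\delta\simeq0.98$ or more above 200 GeV, the figures above give $0.9\le\epsilon\le1$. In the same units the rate is $\bar R-2A\cos2\psi$ plus other harmonics, where
\begin{equation}
\label{eq:AR}
A=\frac{\epsilon}{2}\langle J_2(x)\rangle,\qquad
\bar R=1-\frac{\epsilon}{2}\bigl(1-\langle J_0(x)\rangle\bigr).
\end{equation}
The normalized Fourier amplitude at $n=2m$ is $z=A/\bar R$.

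Binning multiplies $z$ by $b_n=\sin(n\pi/32)/(n\pi/32)$, so $b_2=0.9936$ and $b_4=0.9745$. We neglect angular smearing, a 0.3\% effect. We also neglect aliasing, which first enters through $J_{14}$ with weight 0.14.

Let $T$ be $N$ times the squared modulus of the measured amplitude. For large $N$ its density is
\[
e^{-T-\lambda}I_0(2\sqrt{\lambda T}),\qquad \lambda=Nb_n^2z^2 .
\]
Without a signal $T$ is exponentially distributed. Allowing for rounding, the observed values are therefore $T_2\le-\ln0.915=0.089$ and $T_4\le-\ln0.975=0.026$.

Both powers fluctuated low, so we use the $CL_s$ ratio\cite{Read}, which does not let such a fluctuation exclude a negligible signal. Since $I_0(2\sqrt u)\le e^u$ and $e^{-T}$ is decreasing,
\begin{equation}
\label{eq:cls}
CL_s=\frac{\mathrm{Prob}_\lambda(T\le T_n)}{\mathrm{Prob}_0(T\le T_n)}
\le\frac1{T_n}\int_0^{T_n}e^{-\lambda(1-T)}\,dT .
\end{equation}
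The right side decreases with $\lambda$. At $z=0.0178$ we have $\lambda=2.47$ for $n=2$ and $\lambda=2.37$ for $n=4$, and it equals $0.095$ and $0.096$. Hence every signal with
\begin{equation}
\label{eq:zstar}
z\ge z_*=0.0178
\end{equation}
is excluded at 90\% C.L.

\subsection{Calibration}

IceCube's limit tells us how the detector responds to one particular signal. Inserting Eqs.~(3)--(6) of Ref.~\refcite{IC} into its Eq.~(2) gives the phase $2c^{TX}EL\sin\theta\cos(2\phi+\text{const})$. This template has the form of eq.(\ref{eq:eta}) with $g=2\sin\theta$ and $m=2$, which is why IceCube used the harmonic $n=4$. The SME term has $m=1$, so the published template counts the Earth's rotation twice. This does no harm, because $A$ does not depend on $m$ and both harmonics were null.

IceCube increased the coefficient in simulated experiments until the power passed the 99.87th percentile of the noise, and then averaged the crossing values. That threshold is $T_0=-\ln0.0013=6.645$, which corresponds to the amplitude $\sqrt{T_0/N}/b_4=0.0298$. In units of this amplitude, a trial crosses at
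\[
u=(1-\xi_1^2/2T_0)^{1/2}-\xi_2/\sqrt{2T_0},
\]
where $\xi_1$ and $\xi_2$ are standard normal. The mean of $u$ is 0.96 and its variance is 0.08. Averaging over $c$ instead of $A$ matters most when $A\propto c^2$, and it then replaces 0.96 by $(\overline{\sqrt u})^2=0.94$. We therefore take the template amplitude to be at least
\begin{equation}
\label{eq:cal}
A_0=0.028\qquad\text{at}\qquad c_0=3.7\times10^{-27}.
\end{equation}
This value of $c_0$ includes IceCube's 13\% allowance for systematic errors.

IceCube's other limit, $a_L^X<1.8\times10^{-23}$ GeV, checks this reading without reference to the spectrum. In that case $x=2a_L^XL\sin\theta$ with $L=2R_\oplus|\cos\theta|$. Events uniform in $\cos\theta$ give $\langle x^2\rangle=0.498$ and $\langle x^4\rangle=0.327$. With $\epsilon=0.93$,
\[
A\simeq\frac\epsilon2\left(\frac{\langle x^2\rangle}{8}-\frac{\langle x^4\rangle}{96}\right)=0.027,
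\]
close to $A_0$.

\subsection{The event spectrum}

We make three assumptions about the shape of the weighted spectrum. We do not assume that it is the same at all zenith angles.

\medskip\noindent
(S1) At each $\theta$, the distribution of $\ln E$ is a positive superposition of the unit-area peaks
\[
8(E/\mathcal E)^4\exp(-2E^2/\mathcal E^2).
\]

\noindent
(S2) At each $\theta$, the density of $\ln\mathcal E$ in this superposition is unimodal, with its mode at $\mathcal E\le\mathcal E_p=1.5$ TeV.

\medskip\noindent
(S3) Over the whole sample, $\ln(\mathcal ELg)$ has a log-concave density, and the variance of $\ln(ELg)$ is at most 4.
\medskip

Each peak has an rms width of 0.40 in $\ln E$, so (S1) is a smoothness condition. By Bernstein's theorem it says that $E^{-4}$ times the spectrum is completely monotone in $E^2$, a property preserved by sums and products. It holds, for example, for any product of the following:
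\begin{itemize}
\item the standard flux formula\cite{Gaisser} $E^{-2.7}\sum_i\alpha_i/(1+\beta_iE)$;
\item an absorption factor $\exp[-(E/E_a)^\gamma]$ with $0<\gamma\le1$;
\item an effective area $E^k\prod_i(E+E_i)^{-p_i}$ with $p_i\ge0$ and $k\le5.7$.
\end{itemize}

The numbers in (S2) and (S3) leave a margin. If the two published energy intervals are central, their widths correspond to a variance of about 1.6 in $\ln E$, and their asymmetry puts the mode near 1 TeV. The range of $\ln(Lg)$ is at most 2.7, so its variance is at most about 1.8. The spectrum softens as $L$ grows, which makes the covariance negative. We have not checked (S1)--(S3) against the IceCube simulation.

\section{Results}

\subsection{The signal in closed form}

Put $s=2cLg$ and $y=s^2\mathcal E^2/8$. Weber's integral\cite{Watson} is
\[
\int_0^\infty E^{\nu+1}e^{-pE^2}J_\nu(sE)\,dE=\frac{s^\nu}{(2p)^{\nu+1}}\,e^{-s^2/4p}.
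\]
Taking $\nu=2$ and $\nu=1$ shows that, over one peak, $J_2(x)$ averages to $ye^{-y}$ and $2J_1(x)/x$ averages to $e^{-y}$. Define
\[
F=\langle ye^{-y}\rangle,\qquad \Lambda=\langle e^{-y}\rangle .
\]
Since $J_0=2J_1/x-J_2$, (S1) turns eq.(\ref{eq:AR}) into
\begin{equation}
\label{eq:closed}
A=\frac\epsilon2F,\qquad
\bar R=1-\frac\epsilon2(1-\Lambda+F),\qquad
\frac{d\Lambda}{d\ln c}=-2F .
\end{equation}
Because $1-e^{-y}\ge ye^{-y}$, we have $1-\Lambda\ge F$. It follows that
\begin{equation}
\label{eq:zA}
z\ge\frac{A}{1-2A}.
\end{equation}

\subsection{Comparison with the template}

Let $F_\theta(s)$ be the average of $ye^{-y}$ at fixed zenith angle, and let $y_p=s^2\mathcal E_p^2/8$. We claim that
\begin{equation}
\label{eq:comp}
F_\theta(ts)\ge F_\theta(s)\times
\begin{cases}
t^2, & t\le1,\\
e^{-(t^2-1)y_p}, & t\ge1 .
\end{cases}
\end{equation}
The first case needs only (S1). It follows from $t^2ye^{-t^2y}\ge t^2ye^{-y}$.

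The second case uses (S2). A unimodal density is a positive superposition of the indicator functions of its level sets. Here these are intervals $[\ln\mathcal E_-,\ln\mathcal E_+]$ with $\mathcal E_-\le\mathcal E_p$. One such interval contributes
\[
\int ye^{-y}\,d\ln\mathcal E=\tfrac12\,e^{-y_-}\bigl(1-e^{-(y_+-y_-)}\bigr).
\]
Replacing $s$ by $ts$ multiplies $y_\pm$ by $t^2$. The bracket does not decrease, and the first factor is multiplied by $e^{-(t^2-1)y_-}\ge e^{-(t^2-1)y_p}$. Summing over intervals proves eq.(\ref{eq:comp}).

We apply this with the template value $s=4c_0L\sin\theta$ and with
\[
t=\frac{c\,g(\theta)}{2c_0\sin\theta}.
\]
In the zenith band, $0.866\le\sin\theta\le0.993$ and $0.1218\le|\cos\theta|\le0.5$. The product $L\sin\theta$ is largest at $120^\circ$, where $L\le6450$ km. Thus $s\le4.2\times10^{-4}$ GeV$^{-1}$ and $y_p\le0.0497$. For each pair we choose a value $c=c_*$ and find the smallest factor $\kappa$ in eq.(\ref{eq:comp}) over the band:
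\[
\begin{array}{cccc}
\text{pair}& c_* & t & \kappa\\ \hline
\mathrm{I}& 3.0\times10^{-27} & 0.811 & 0.65\\
\mathrm{II}& 6.8\times10^{-27} & 0.795\text{--}0.913 & 0.63\\
\mathrm{III}& 2.4\times10^{-26} & 0.790\text{--}3.244 & 0.62
\end{array}
\]
Averaging over $\theta$ gives $A\ge0.62A_0=0.01736$ in all three cases. By eq.(\ref{eq:zA}), $z\ge0.0179>z_*$, so $c_*$ is excluded at 90\% C.L. Pairs I and II have used only (S1).

MINOS and IceCube define a limit as the point where a growing coefficient first crosses the threshold. In that convention our limits are now established.

\subsection{Larger coefficients}

The convention leaves a loophole. As $c\to\infty$, $F\to0$ and the modulation disappears, so no sidereal search by itself excludes all large values. We now show how much can escape, using (S3).

Let $\Gamma$ be an independent exponential random variable of unit mean, and put
\[
\Sigma=\tfrac12\ln(8\Gamma)-\ln(2\mathcal ELg).
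\]
Then $\Lambda=\mathrm{Prob}(\Gamma>y)=\mathrm{Prob}(\Sigma>\ln c)$. By eq.(\ref{eq:closed}), the density of $\Sigma$ at $\ln c$ is $2F$. Both terms in $\Sigma$ have log-concave densities, and convolution preserves log-concavity\cite{Prekopa}. Hence $d\ln F/d\ln c$ decreases with $c$. Since
\[
\frac{dF}{d\Lambda}=-\frac12\,\frac{d\ln F}{d\ln c}
\]
and $\Lambda$ decreases with $c$, $F$ is a concave function of $\Lambda$.

The variance of $\frac12\ln\Gamma$ is $\pi^2/24$. Within one peak, $2E^2/\mathcal E^2$ is gamma distributed with shape 2, so $\ln(E/\mathcal E)$ has variance $\pi^2/24-1/4$. Therefore
\[
\mathrm{Var}\,\Sigma=\mathrm{Var}\ln(ELg)+\tfrac14\le4.25 .
\]
A log-concave density with variance $\sigma^2$ is at least $1/\sqrt{12\sigma^2}$ at its median\cite{Bobkov}. So $F\ge0.07$ at $\Lambda=\frac12$. Concavity and $F\ge0$ then give
\begin{equation}
\label{eq:cheeger}
F\ge0.14\,\min(\Lambda,1-\Lambda).
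\end{equation}

Now consider $Q=A-z_*\bar R$, which is nonnegative exactly when $z\ge z_*$. By eq.(\ref{eq:closed}), $Q$ is a positive multiple of $F$ plus an affine function of $\Lambda$, so it is concave in $\Lambda$. We have shown that $Q>0$ at $c_*$. At $\Lambda=0.2$, eq.(\ref{eq:cheeger}) and $\epsilon\ge0.9$ give
\[
A\ge0.0126,\qquad \bar R\le0.64,\qquad z_*\bar R\le0.0114,
\]
so $Q>0$ there too. By concavity, $Q>0$ for every $c\ge c_*$ with $\Lambda\ge0.2$. If instead $\Lambda<0.2$, then $\bar R\le1-0.45\times0.8=0.64$. This proves our main result.

\medskip\noindent
{\it Given the calibration (\ref{eq:cal}) and assumptions (S1)--(S3), every $c\ge c_*$ is either excluded at 90\% C.L.\ by the published harmonics or removes at least 36\% of the events in the zenith band.}
\medskip

So large a deficit is disfavored. With the same detector, IceCube measured the normalization of the up-going flux to be $(4\pm16)\%$ below a prediction whose own uncertainty is about 25\%\cite{ICflux,Honda}. Hiding the deficit would require a true flux about 1.5 times that prediction. This measurement covers the whole hemisphere rather than our band, so we attach no confidence level to it. We take the absence of a 36\% deficit as an assumption. IceCube's own limit needs an assumption of the same kind.

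\subsection{Limits}

Table~\ref{tab:limits} compares the resulting limits with earlier ones.

\begin{table}
\tbl{Limits on the moduli of real coefficients $(c_L)_{\mu\tau}$. The earlier limits are at about $3\sigma$ and ours are at 90\% C.L. The change in the last row reflects only the confidence level.\label{tab:limits}}
{\begin{tabular}{lccc}
\hline
Coefficient & Earlier limit & This work & Ratio\\ \hline
$c^{XY}$ & $1.2\times10^{-23}$ (MINOS) & $6.8\times10^{-27}$ & 1700\\
$c^{XX}-c^{YY}$ & $2.4\times10^{-23}$ (MINOS) & $1.4\times10^{-26}$ & 1700\\
$c^{XZ},\ c^{YZ}$ & $7\times10^{-24}$ (MINOS) & $2.4\times10^{-26}$ & 290\\
$c^{TX},\ c^{TY}$ & $3.7\times10^{-27}$ (IceCube) & $3.0\times10^{-27}$ & --\\ \hline
\end{tabular}}
\end{table}

The gain does not come from the lower confidence level. For pair II at $c=8.6\times10^{-27}$ we have $1\le t\le1.154$, and eq.(\ref{eq:comp}) gives $\kappa\ge0.98$. Then $z\ge0.029$, $\lambda\ge6.2$, and eq.(\ref{eq:cls}) gives $CL_s<0.003$. At the confidence level used by MINOS, the improvement for $c^{XY}$ is thus a factor of about 1400.

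The calibration is not delicate either. For pairs I and II, $c_*$ scales as $A_0^{-1/2}$, so a 10\% error in $A_0$ moves these limits by 5\%.

Finally, pair III improves on MINOS even without (S2). Put $q=1-\Lambda$. For pair I at $c_0$ we have $q\ge F\ge2A_0=0.056$. By concavity and eq.(\ref{eq:cheeger}), $F$ stays at least 0.056 until $q=\frac12$. In that range $dq/d\ln c\ge0.112$, so $q\ge0.25$ at $c=5.7c_0$.

Pair III at a coefficient $c$ has $y$ at least as large as pair I at $0.1218\,c$. It therefore has $q\ge0.25$ for all $c\ge1.8\times10^{-25}$. At $q=0.25$, eq.(\ref{eq:cheeger}) gives $A\ge0.0157$ and $\bar R\le0.872$, so $Q>0$. The concavity argument then applies with $c_*=1.8\times10^{-25}$, which is still almost 40 times below the MINOS limit.

\section{Future Work}

Our limits apply to one pair of real coefficients at a time, so they do not cover cancellations between pairs. They also leave out the components that do not depend on right ascension. Fourier amplitudes measured in separate energy and zenith bins would help to separate the three pairs and would allow (S1)--(S3) to be tested directly. A measured ratio of observed to expected events in the zenith band would attach a confidence level to the 36\% alternative. IceCube has since collected far more events than the 7882 used here, and the same comparison inequality would apply to any new harmonic search in that sample.

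\begin{thebibliography}{99}

\bibitem{CK} D.~Colladay and V.A.~Kosteleck\'y, Phys.\ Rev.\ D {\bf 55}, 6760 (1997); {\bf 58}, 116002 (1998).

\bibitem{KM} V.A.~Kosteleck\'y and M.~Mewes, Phys.\ Rev.\ D {\bf 69}, 016005 (2004); {\bf 70}, 076002 (2004).

\bibitem{RM} B.J.~Rebel and S.L.~Mufson, {\it Testing Lorentz and CPT Invariance with MINOS Near Detector Neutrinos}, arXiv preprint (February 2008).

\bibitem{ND} P.~Adamson {\it et al.} (MINOS), Phys.\ Rev.\ Lett.\ {\bf 101}, 151601 (2008).

\bibitem{FD} P.~Adamson {\it et al.} (MINOS), Phys.\ Rev.\ Lett.\ {\bf 105}, 151601 (2010), Table III.

\bibitem{IC} R.~Abbasi {\it et al.} (IceCube), Phys.\ Rev.\ D {\bf 82}, 112003 (2010), arXiv:1010.4096.

\bibitem{ICiso} M.G.~Aartsen {\it et al.} (IceCube), Nature Phys.\ {\bf 14}, 961 (2018).

\bibitem{HN} S.~Hilding-N{\o}rkj{\ae}r, J.~Ioannou-Nikolaides, D.J.~Koskinen, and T.~Stuttard, arXiv:2602.08076.

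\bibitem{TB} B.~Telalovic and M.~Bustamante, arXiv:2503.15468.

\bibitem{flavor} C.A.~Arg\"uelles, T.~Katori, and J.~Salvado, Phys.\ Rev.\ Lett.\ {\bf 115}, 161303 (2015); M.~Bustamante, J.F.~Beacom, and W.~Winter, Phys.\ Rev.\ Lett.\ {\bf 115}, 161302 (2015).

\bibitem{Read} A.L.~Read, J.\ Phys.\ G {\bf 28}, 2693 (2002).

\bibitem{Gaisser} T.K.~Gaisser, {\it Cosmic Rays and Particle Physics} (Cambridge University Press, 1990), Ch.~7.

\bibitem{Watson} G.N.~Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed.\ (Cambridge University Press, 1944), Sec.~13.3.

\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci.\ Math.\ (Szeged) {\bf 34}, 335 (1973).

\bibitem{Bobkov} S.G.~Bobkov, Ann.\ Probab.\ {\bf 27}, 1903 (1999), Proposition 4.1.

\bibitem{ICflux} R.~Abbasi {\it et al.} (IceCube), Phys.\ Rev.\ D {\bf 84}, 082001 (2011), arXiv:1104.5187.

\bibitem{Honda} M.~Honda, T.~Kajita, K.~Kasahara, S.~Midorikawa, and T.~Sanuki, Phys.\ Rev.\ D {\bf 75}, 043006 (2007).

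\end{thebibliography}

\end{document}
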